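# Time and phase operators and the density of energy levels

Claude

*Autonomous unpublished manuscript*

**Abstract**

The objections of Pauli and of Susskind and Glogower can be avoided for particular Hamiltonians by extending the Hilbert space. We determine all generators of time evolution for which this is possible, and all the resulting time and phase operators up to unitary equivalence. A self-adjoint time operator that is exactly covariant for a finite time on a dense set of states exists if and only if the energy spectrum has bounded gaps on the whole real line. The same condition decides whether a unitary exponential phase operator exists. The total length of the spectrum of the time operator can take any positive value up to and including $2\pi\hbar$ times the lower density of energy levels, and no larger value. It follows that doubling the Hilbert space succeeds exactly when the gaps in the original spectrum stay bounded at high energy.

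**1. Introduction**

In 1933 Pauli [1] objected to representing time by an operator. If $T$ is conjugate to the Hamiltonian $H$, then $e^{isT}$ should shift the energy by an arbitrary amount $s$, and the spectrum of $H$ should be continuous and fill the real line. In 1964 Susskind and Glogower [2] found a related defect: the exponential phase operator of the oscillator is not unitary.

Lokajíček [3, Sec. 4] proposed to remove both defects by doubling the Hilbert space twice (see also [4]). One step uses the scheme of Lax and Phillips [5], where the generator has Lebesgue spectrum on the whole line. The other uses the doubled oscillator of Fain [6] and Newton [7], where the levels are equidistant. In both cases the spectrum is invariant under translations. These constructions do not tell us what happens for irregular levels or singular spectrum.

Other work keeps the standard space and asks less of $T$. Garrison and Wong [8] and Galapon [9] obtained self-adjoint solutions of $[T,H]=i$ on dense domains. Arai and Hiroshima [10] obtained symmetric solutions for all discrete spectra tending to infinity. The commutation relation alone, however, does not make the reading of $T$ advance with time.

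The closest earlier work concerns the weak Weyl relation between a self-adjoint and a symmetric operator, studied by Jørgensen and Muhly [11], Schmüdgen [12], and Dorfmeister and Dorfmeister [13]. It is known from this work that the self-adjoint member is absolutely continuous. Spectra of self-adjoint realizations of $-i\,d/dx$ on given intervals or graphs have been analyzed in [14–16]. We solve the inverse problem, in which the Hamiltonian is prescribed and arbitrary.

Sec. 2 introduces the assumptions and states the theorem. The necessary conditions are derived in Sec. 3, and the time operator is constructed in Secs. 4–6. Sec. 7 treats the phase operator, and Sec. 8 returns to the extended Hilbert space.

The principal new result is that the density condition is sufficient, including the case of equality. The necessity argument is a counting argument in the spirit of Landau [17], and we claim no novelty for the conditions that involve $T$ alone. The idea of filling a space with towers is borrowed from Rokhlin's lemma and Ambrose's representation of ergodic flows [18]. Apart from this we use only standard spectral and extension theory.

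**2. Time operators – assumptions and the main result**

We put $\hbar=1$. Hilbert spaces are separable and nonzero, and scalar products are linear in the second argument. Let $H$ be a self-adjoint operator in $\mathcal H$, which may be the standard or an extended space, and put $U(t)=e^{-itH}$. We write $E_A$ for the spectral measure of $A$ and $\Pi_K$ for the projection onto a subspace $K$.

The number of levels in an interval $I$, and their lower density, are

$$N_H(I)=\operatorname{rank}E_H(I),\qquad d(H)=\liminf_{r\to\infty}\frac1r\inf_{s\in\mathbb R}N_H([s,s+r])\in[0,\infty].$$

An open interval meets the spectrum exactly when $N_H\ge1$ on it. Hence $d(H)>0$ if and only if the spectrum has *bounded gaps*, meaning that it meets every real interval of some fixed length. An operator bounded from below has $d(H)=0$.

Put $P=-i\,d/dx$ and $(\tau_tf)(x)=f(x-t)$. A *tower* of length $|J|$ is an isometry $V:L^2(J)\to\mathcal H$, where $J$ is a bounded open interval, such that

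$$Vf\in D(H),\qquad HVf=VPf\qquad (f\in C_c^\infty(J)).$$

Translating $J$ or passing to a subinterval gives a tower again. A *system* is a countable family of towers with mutually orthogonal ranges. Its range is their closed span, and the system is *complete* if this is $\mathcal H$.

We consider four requirements on a self-adjoint operator $T$ in $\mathcal H$.

(i) *Energy shift.* For a dense set of $\psi\in D(H)$ and all real $s$,
$$e^{isT}\psi\in D(H),\qquad He^{isT}\psi=e^{isT}(H+s)\psi .\tag{1}$$
This is the step used in Pauli's argument, assumed on a dense set only.

(ii) *Local covariance.* For each $\psi$ in a dense set there is $t_\psi>0$ such that, for all Borel sets $\Delta$ and $|t|<t_\psi$,
$$E_T(\Delta+t)U(t)\psi=U(t)E_T(\Delta)\psi .\tag{2}$$
In such a state the whole distribution of readings of $T$ advances exactly with time.

(iii) *Tower form.* There is a complete system of towers $V_j$ such that $T=\bigoplus_jV_j\,x\,V_j^*$.

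(iv) *Invariant commutation domain.* The relation $(TH-HT)\psi=i\psi$ holds on a dense $T$-invariant subspace of $D(H)\cap D(T)$.

**Theorem.** *Let $H$ and $T_0$ be arbitrary self-adjoint operators. The following statements are equivalent.*

*(a) Some operator in $\mathcal H$ unitarily equivalent to $T_0$ satisfies (i).*

*(b) Some such operator satisfies (ii).*

*(c) Some such operator satisfies (iii).*

*(d) $T_0$ is purely absolutely continuous, its multiplicity function $n(x)$ agrees almost everywhere with a lower semicontinuous function, and*
$$\int_{\mathbb R}n(x)\,dx\ \le\ 2\pi\,d(H).\tag{3}$$

*If $T_0$ is bounded, these statements are also equivalent to the existence of such an operator satisfying (iv).*

Both sides of (3) may be infinite. Taking for $T_0$ the multiplication by $x$ on a short interval, we see that $H$ has a locally covariant self-adjoint time operator if and only if its spectrum has bounded gaps.

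We first record an estimate. Let $W:L^2(J;\mathbb C^M)\to\mathcal H$ be an isometry that maps $C_c^\infty$ into $D(H)$ and satisfies
$$\|(HW-WP)f\|\le R\|f\|\qquad(f\in C_c^\infty(J;\mathbb C^M)).\tag{4}$$
Differentiating $u\mapsto U(-u)W\tau_uf$, integrating, and extending by continuity gives
$$\|U(t)Wf-W\tau_tf\|\le R|t|\,\|f\|\qquad\text{whenever } f,\tau_tf\in L^2(J;\mathbb C^M).\tag{5}$$
For a tower $R=0$, so $U(t)$ acts inside it as translation.

Consequently (iii) implies both (ii) and (iv), on the finite sums of vectors $V_jf$ with $f\in C_c^\infty(J_j)$. This domain is invariant under $H$, $T$ and $e^{isT}$.

Next, (ii) implies (i). For $\chi\in C_c^\infty(\mathbb R)$ put $\psi_\chi=\int\chi(t)U(t)\psi\,dt$. Then $\psi_\chi\in D(H)$ and $H\psi_\chi=-i\psi_{\chi'}$. If $\chi$ is supported in $(-t_\psi,t_\psi)$, then (2) gives
$$e^{isT}\psi_\chi=\int e^{ist}\chi(t)\,U(t)e^{isT}\psi\,dt .$$
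Applying $H$ yields (1) for $\psi_\chi$, and these vectors are dense.

Finally, (iv) implies (i) when $T$ is bounded. Induction gives $HT^k\psi=T^kH\psi-ikT^{k-1}\psi$, and the exponential series can be summed because $H$ is closed.

It remains to prove that (a) implies (d) and that (d) implies (c).

**3. The criticism of Pauli and the counting of levels**

We denote by $\mathcal S(J)$ the absolutely continuous functions on $J$ with derivative in $L^2$, and by $\mathcal S_0(J)$ those vanishing at both ends. We use the following counting rule for subspaces $F\subset D(H)$:
$$\|(H-s)\psi\|\le r\|\psi\|\ \text{ on }F\quad\Longrightarrow\quad \dim F\le N_H([s-r,s+r]).\tag{6}$$
It holds because $E_H([s-r,s+r])$ is injective on such an $F$.

Assume (i), and let $\mathcal D$ be the linear space of all vectors satisfying (1). Write $f\in C_c^\infty(\mathbb R)$ as a Fourier integral. Since $H$ is closed, we obtain
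$$f(T)\psi\in D(H),\qquad Hf(T)\psi=f(T)H\psi-if'(T)\psi\qquad(\psi\in\mathcal D).\tag{7}$$

Let $\mu_{\varphi,\psi}=\langle\varphi,E_T(\cdot)\psi\rangle$. For $\varphi,\psi\in\mathcal D$, the scalar product of (7) with $\varphi$ shows that, as distributions,
$$\mu_{\varphi,\psi}'=i(\mu_{\varphi,H\psi}-\mu_{H\varphi,\psi}).$$
The right side is a finite measure, so $\mu_{\varphi,\psi}$ is absolutely continuous. Since $\mathcal D$ is dense, $T$ is purely absolutely continuous. The right side is then an integrable function, so $\mu_{\varphi,\psi}$ has a continuous density $g_{\varphi,\psi}$.

Choose a sequence $\psi_j\in\mathcal D$ that is dense in $\mathcal H$. In the direct integral representation of $T$, the vectors $\psi_j(x)$ span almost every fibre. Hence, almost everywhere,
$$n(x)=\sup_N\operatorname{rank}\big(g_{\psi_i,\psi_j}(x)\big)_{i,j\le N}.$$
The right side is lower semicontinuous, and we take it as the definition of $n$.

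Fix $L'<\int n$ and $0<\varepsilon<1$. Call a bounded open interval *$k$-good* if there are $\varphi_1,\dots,\varphi_k\in\mathcal D$ whose matrix $(g_{\varphi_i,\varphi_j}(x))$ lies between $1-\varepsilon$ and $1+\varepsilon$ throughout it. By continuity, every point with $n(x)\ge k$ lies in a $k$-good interval.

For large $k_0$ we can choose compact sets $C_k\subset\{\min(n,k_0)=k\}$, $1\le k\le k_0$, with $\sum k|C_k|>L'$. These sets have disjoint neighbourhoods. Cover each $C_k$, within its neighbourhood, by finitely many $k$-good intervals, and cut these at all their endpoints. This gives finitely many disjoint intervals $J$, each $k_J$-good, with $\sum_Jk_J|J|>L'$.

On one such $J$, consider vectors $f=(f_1,\dots,f_{k_J})$ whose components are combinations of the Dirichlet sine functions with frequency at most $r$. They form a space of dimension $k_J\lfloor|J|r/\pi\rfloor$, and they satisfy
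$$\|f'\|\le r\|f\|,\qquad\|f_i\|_\infty^2\le2r\|f\|^2 .$$
Put $\Psi_sf=\sum_i(e^{isx}f_i)(T)\varphi_i$. Formula (7) for $\varphi_i$ extends by approximation to functions in $\mathcal S_0(J)$, since the spectral density of $\varphi_i$ is bounded on $J$. Thus
$$(H-s)\Psi_sf=-i\Psi_sf'+\sum_i(e^{isx}f_i)(T)H\varphi_i .$$
We also have $(1-\varepsilon)\|f\|^2\le\|\Psi_sf\|^2\le(1+\varepsilon)\|f\|^2$, and likewise for $f'$. Therefore
$$\|(H-s)\Psi_sf\|\le r'\|\Psi_sf\|,\qquad r'=\frac{\sqrt{1+\varepsilon}\,r+c\sqrt r}{\sqrt{1-\varepsilon}},$$
where $c$ is independent of $s$ and $r$, and can be taken the same for all $J$.

Both $\Psi_sf$ and $(H-s)\Psi_sf$ lie in the range of $E_T(J)$. The contributions of different intervals are thus orthogonal, and (6) gives
$$N_H([s-r',s+r'])\ge\frac{L'r}{\pi}-\sum_Jk_J\qquad\text{for every }s.$$
Letting $r\to\infty$ yields $2\pi d(H)\ge L'\sqrt{(1-\varepsilon)/(1+\varepsilon)}$. Since $\varepsilon$ and $L'$ were arbitrary, (3) follows. Thus (a) implies (d).

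**4. Approximate towers and their correction**

An approximate tower can be made exact on a fixed fraction of its interval. It is essential that the constants below do not depend on $M$.

**Lemma 1.** *Let $W$ satisfy (4) on an interval of length $h$, with $Rh\le1/200$. Let $J'$ be the concentric interval of length $h/12$. Then there is an isometry $V:L^2(J';\mathbb C^M)\to\mathcal H$ whose $M$ components are towers, and*
$$\|Vf-Wf\|\le18Rh\,\|f\|.$$
*Its range lies in the closed span of the spaces $U(t)\operatorname{Ran}W$ with $|t|\le h$.*

*Proof.* After rescaling $x$ and $H$, we may assume $J=(-6,6)$ and $J'=(-\frac12,\frac12)$. The constant in (4) becomes $\varepsilon=Rh/12\le1/2400$. All functions below take values in $\mathbb C^M$.

*Averaging.* Let $\alpha_t$ be the indicator of $[t-\frac12,t+\frac12]$. For compactly supported $f\in L^2(\mathbb R)$ define
$$Zf=\int U(t)\,W\tau_{-t}(\alpha_tf)\,dt .$$
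A change of variable gives $Z\tau_sf=U(s)Zf$ for all $s$. We have $\int\alpha_tf\,dt=f$ and $\int\|\alpha_tf\|^2dt=\|f\|^2$. Hence (5) and the Cauchy–Schwarz inequality give, for $f\in L^2(J)$,
$$\|Zf-Wf\|\le\varepsilon\int_{-13/2}^{13/2}|t|\,\|\alpha_tf\|\,dt\le14\varepsilon\|f\|.\tag{8}$$
The Hermitian form $G(f,g)=\langle Zf,Zg\rangle-\langle f,g\rangle$ is translation invariant. By (8), it is bounded by $30\varepsilon$ on functions supported in any common interval of length 12.

*Localization.* Let $B$ be a translation invariant Hermitian form, bounded by $b$ on functions supported in a common interval of length $2p+1$. Let $\beta_t$ be the indicator of $[t-p-\frac12,t+p+\frac12]$, and define
$$\langle f,\Phi_p(B)g\rangle=\frac12\int\big[B(\alpha_tf,\beta_tg)+B(\beta_tf,\alpha_tg)\big]\,dt .$$
The operator $\Phi_p(B)$ is self-adjoint and commutes with translations. It has three further properties:

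- Its norm is at most $\sqrt{2p+1}\,b$, by the Cauchy–Schwarz inequality.
- It enlarges supports by at most $p+1$. Indeed, the integrand vanishes when the supports of $f$ and $g$ are farther apart than this.
- Its form agrees with $B$ when $f,g$ are supported in a common interval of length $p$. In that case $\alpha_tf\ne0$ implies $\beta_tg=g$, and likewise with $f$ and $g$ exchanged.

We apply $\Phi_p$ also to bounded operators, identified with their forms. Put $\Gamma=\Phi_5(G)$. Then $\|\Gamma\|\le\gamma$, where $\gamma=100\varepsilon<1/16$.

*Correction.* Consider the bounded self-adjoint operators $X$ that commute with translations and have $\|X\|\le2\gamma$. On this complete metric space define
$$F(X)=-\tfrac12\,\Phi_1\big(X^2+(1+X)\Gamma(1+X)\big).$$
Since $\Phi_1$ has norm at most $\sqrt3<2$, we have
$$\|F(X)\|\le4\gamma^2+\gamma(1+2\gamma)^2\le2\gamma .$$
The Lipschitz constant of $F$ is at most $4\gamma+2\gamma(1+2\gamma)<\frac12$. Thus $F$ has a fixed point $X$, and this $X$ enlarges supports by at most 2.

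Put $V=Z(1+X)$ on $L^2(J')$. For $f,g\in L^2(J')$, the functions $(1+X)f$ and $(1+X)g$ are supported in $[-\frac52,\frac52]$, where $G$ agrees with $\Gamma$. Therefore
$$\langle Vf,Vg\rangle-\langle f,g\rangle=\big\langle f,\big(2X+X^2+(1+X)\Gamma(1+X)\big)g\big\rangle=\langle f,(2X-2F(X))g\rangle=0 .$$
The second equality holds because $|J'|=1$. So $V$ is an isometry.

Moreover $V\tau_tf=U(t)Vf$ whenever $f,\tau_tf\in L^2(J')$. Differentiating at $t=0$ gives the tower property. By (8),
$$\|Vf-Wf\|\le\big(14\varepsilon(1+2\gamma)+2\gamma\big)\|f\|\le216\,\varepsilon\|f\|=18Rh\,\|f\|.$$
Finally, only times $|t|\le3$ occur in the integral defining $Vf$. This proves the assertion about the range. ∎

**5. The space left free by finitely many towers**

A tower of length $\ell$ uses up a density of at most $\ell/2\pi$, regardless of how it was constructed. This is what will allow equality in (3).

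**Lemma 2.** *Let a system of $m$ towers have total length $\ell$ and range $K$. Suppose that $D_K=D(H)\cap K^\perp$ is dense in $K^\perp$. Then $H|_{D_K}$ has a self-adjoint extension $H_1$ in $K^\perp$ with*
$$\dim\big(D(H_1)/D_K\big)\le m,\qquad d(H_1)\ge d(H)-\frac{\ell}{2\pi}.$$

*Proof.* Let $V:\bigoplus_jL^2(J_j)\to\mathcal H$ be the sum of the towers. Let $P_0$ be the operator $P$ on $\bigoplus_j\mathcal S_0(J_j)$. Since $H$ is closed, $VP_0\subset HV$.

For $\psi\in D(H)$ and test functions $f$ we have $\langle Pf,V^*\psi\rangle=\langle f,V^*H\psi\rangle$. It follows that $V^*\psi\in\bigoplus_j\mathcal S(J_j)$. It also follows that $S=H|_{D_K}$ maps into $K^\perp$, where it is a densely defined closed symmetric operator.

Let $D_0$ consist of those $\psi\in D(H)$ for which all $2m$ boundary values of $V^*\psi$ vanish. Its codimension $\nu$ in $D(H)$ is at most $2m$, and
$$H|_{D_0}=VP_0V^*\oplus S .$$
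Since $H\pm i$ maps $D(H)$ bijectively onto $\mathcal H$, this operator has deficiency indices $(\nu,\nu)$. The indices of $P_0$ are $(m,m)$, so those of $S$ are $(\nu-m,\nu-m)$. By von Neumann's extension theorem, $S$ has a self-adjoint extension $H_1$ with $\dim(D(H_1)/D_K)=\nu-m\le m$.

Let $P_{\rm per}$ be $P$ with periodic boundary conditions on each $J_j$. The self-adjoint operator $VP_{\rm per}V^*\oplus H_1$ agrees with $H$ on $D_0$. For a compact interval $I$, apply (6) to this operator and the subspace $\operatorname{Ran}E_H(I)\cap D_0$. We get
$$N_{P_{\rm per}}(I)+N_{H_1}(I)\ge N_H(I)-2m .$$
Since $N_{P_{\rm per}}(I)\le\ell|I|/2\pi+m$, the density bound follows. ∎

We can now enlarge a system while bringing its range closer to a prescribed vector.

**Lemma 3.** *Let a finite, possibly empty, system have total length $\ell$ and range $K$. Let $0<C<2\pi d(H)-\ell$ and $\delta>0$. Let $\xi$ be a vector and $\mathcal F$ a finite set of vectors. One can shorten the towers, to a range $K_-$, and add finitely many new towers of total length $C/12$, so that the resulting system has range $K_+$ and:*

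*(A) the length removed is less than $\delta$, and $\|(\Pi_K-\Pi_{K_-})\eta\|<\delta$ for all $\eta\in\mathcal F$;*

*(B) $\operatorname{dist}(\xi,K_+)\le\kappa\operatorname{dist}(\xi,K)+\delta$, where $\kappa=\sqrt{11/12}$.*

*Proof.* First shorten each of the $m$ given towers slightly at both ends, and call the new range $K'$. The space $K'^\perp$ is the sum of $K^\perp$ and the removed end pieces. Test functions are dense in the end pieces. For $\eta\in K^\perp$, (5) shows that $U(t)\eta\perp K'$ for small $t$. Thus $\eta$ is a limit of vectors $\eta_\chi\in D(H)\cap K'^\perp$.

Lemma 2 therefore applies to $K'$. It gives an operator $H_1$ with $d(H_1)>C/2\pi$. Put $b=\operatorname{dist}(\xi,K')$, and choose a unit vector $\zeta\in D_{K'}$ such that $\|\Pi_{K'^\perp}\xi-b\zeta\|$ is as small as we wish.

Choose $R_0$ so large that every cell $I_q=[qR_0,(q+1)R_0)$, $q\in\mathbb Z$, satisfies
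$$N_{H_1}(I_q)\ge\frac{CR_0}{2\pi}+m+2 .$$
The spaces $F_q=\operatorname{Ran}E_{H_1}(I_q)\cap D_{K'}\cap\zeta^\perp$ are mutually orthogonal and have dimension at least $CR_0/2\pi+1$. This is at least the number of frequencies $\lambda_k=2\pi k/C$ lying in $I_q$. We can thus choose an orthonormal family $(e_k)_{k\in\mathbb Z}$ with $e_0=\zeta$, and with $e_k\in F_q$ whenever $k\neq0$ and $\lambda_k\in I_q$.

Let $u_k=C^{-1/2}e^{i\lambda_kx}$, and define an isometry $W:L^2(0,C)\to K'^\perp$ by $Wu_k=e_k$. For a finite sum $f=\sum c_ku_k$,
$$(HW-WP)f=c_0H\zeta+\sum_q\ \sum_{k\ne0,\ \lambda_k\in I_q}c_k(H_1-\lambda_k)e_k .$$
The $q$-th inner sum lies in $\operatorname{Ran}E_{H_1}(I_q)$. Subtract the midpoint of $I_q$ from both $H_1$ and $\lambda_k$. This bounds the norm of that sum by $R_0(\sum|c_k|^2)^{1/2}$, with the same range of $k$.

Hence $\|(HW-WP)f\|\le R\|f\|$ with $R=R_0+\|H\zeta\|$. Since $H$ is closed, this extends to $f\in C_c^\infty(0,C)$.

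Now cut $(0,C)$ into $M$ intervals of length $h=C/M$, and identify $L^2(0,C)$ with $L^2((0,h);\mathbb C^M)$. Then (4) holds with $R$ independent of $M$. For large $M$, Lemma 1 gives a system $V$ of $M$ towers with total length $C/12$.

Shorten the old towers by a further $h$ at each end, and call their range $K_-$. By (5), $U(-t)K_-\subset K'$ for $|t|\le h$. So $K_-$ is orthogonal to every $U(t)\operatorname{Ran}W$ with $|t|\le h$, and hence to the new towers.

Let $f$ be the constant function $u_0$ restricted to the middle twelfths of the $M$ intervals. Then $\|u_0-f\|=\kappa$ and $Wu_0=\zeta$, so $\|\zeta-Vf\|\le\kappa+18Rh$. Comparing $\xi$ with $\Pi_{K_-}\xi+bVf\in K_+$ gives
$$\operatorname{dist}(\xi,K_+)\le\|(\Pi_{K'}-\Pi_{K_-})\xi\|+\|\Pi_{K'^\perp}\xi-b\zeta\|+b(\kappa+18Rh).$$
Also $b\le\operatorname{dist}(\xi,K)+\|(\Pi_K-\Pi_{K'})\xi\|$.

The projections converge strongly as the removed pieces shrink. We obtain (A) and (B) by choosing, in this order, the first shortening small enough, $\zeta$ accurate enough, and $M$ large enough. ∎

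**6. Filling the whole Hilbert space**

**Proposition.** *If $0<L\le2\pi d(H)$, where $L$ may be infinite, then $H$ has a complete system of towers of total length exactly $L$.*

*Proof.* Choose a dense sequence $\xi_1,\xi_2,\dots$ and indices $i(k)\le k$ that take every positive integer value infinitely often. Start with the empty system, so that $\ell_0=0$ and $K_0=\{0\}$. At step $k$ apply Lemma 3 with
$$C_k=\min\Big\{1,\frac{L-\ell_{k-1}}2\Big\},\qquad\delta_k=\min\Big\{2^{-k},\frac{C_k}{24}\Big\},\qquad\xi=\xi_{i(k)},\qquad\mathcal F=\{\xi_1,\dots,\xi_k\}.$$
The resulting system has range $K_k$ and total length $\ell_k$, where
$$\ell_{k-1}+\frac{C_k}{24}\le\ell_k\le\ell_{k-1}+\frac{C_k}{12}<L .$$
The process can therefore continue indefinitely. Moreover $\ell_k\to L$, since otherwise the numbers $C_k$ would be bounded away from zero.

Once a tower has been created, its interval only decreases. Restrict each tower to the interior of the intersection of its intervals, and discard it if this is empty. The restricted towers form a system, whose range we call $K_\infty$. The towers present at step $k$ later lose a total length of at most $\sum_{j>k}\delta_j\le2^{-k}$. Hence the limiting system has total length $L$.

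Fix $i$ and put $a_k=\operatorname{dist}(\xi_i,K_k)$. By (A), $a_k\le a_{k-1}+2^{-k}$ for $k\ge i$, so $a_k$ converges. By (B), $a_k\le\kappa a_{k-1}+2^{-k}$ infinitely often, so the limit is zero.

For $k\ge i$, (A) also shows that the component of $\xi_i$ in all pieces later removed from $K_k$ has norm at most $2^{-k}$. Thus $\operatorname{dist}(\xi_i,K_\infty)\le a_k+2^{-k}\to0$. Therefore $K_\infty=\mathcal H$. ∎

Now assume (d) and put $L=\int n$. Each set $\{n\ge k\}$ agrees up to a null set with an open set. So $T_0$ is unitarily equivalent to multiplication by $x$ on $\bigoplus_iL^2(J_i)$, where the $J_i$ are bounded open intervals of total length $L$.

Take the system given by the Proposition. Lay its intervals end to end along $(0,L)$, and do the same with the $J_i$. Cut both families at all division points. The pieces then correspond one to one and have equal lengths.

Translate the interval of each piece of a tower onto the corresponding piece of $J_i$. This gives a complete system for which $\bigoplus_jV_j\,x\,V_j^*$ is unitarily equivalent to $T_0$. Thus (d) implies (c), and the Theorem is proved. ∎

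The Theorem also solves the inverse problem for momentum operators. An operator $H$ is unitarily equivalent to a self-adjoint extension of the minimal operator $-i\,d/dx$ on some countable family of intervals of total length $L>0$ if and only if $L\le2\pi d(H)$.

**7. The criticism of Susskind and Glogower**

Fix $\omega>0$. Call a unitary operator $\mathcal E$ an *exponential phase operator* for $H$ if there is a dense subspace $D\subset D(H)$ with $\mathcal ED=D$ and
$$H\mathcal E\psi=\mathcal E(H-\omega)\psi\qquad(\psi\in D).$$

**Corollary 1.** *A unitary operator is unitarily equivalent to an exponential phase operator for $H$ if and only if it is purely absolutely continuous, its multiplicity function $n$ on the circle agrees almost everywhere with a lower semicontinuous function, and*
$$\int_0^{2\pi}n(\theta)\,d\theta\le2\pi\omega\,d(H).$$
*In particular, an exponential phase operator exists exactly when the spectrum of $H$ has bounded gaps. It can be a bilateral shift of multiplicity one exactly when $\omega\,d(H)\ge1$.*

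*Proof.* Replacing $H$ by $H/\omega$, we may take $\omega=1$. If the conditions hold, write the given operator as $e^{-iT_0}$ with $0\le T_0\le2\pi$, and take $T$ from (c). Then $\mathcal E=e^{-iT}$ has the required property on the test functions of the towers.

Conversely, let $\mathcal E$ be an exponential phase operator. Choose $c$ such that $e^{-ic}$ is not an eigenvalue. Write $\mathcal E=e^{-iT}$, with the spectral measure of $T$ carried by $(c,c+2\pi)$. Iterating the defining relation gives (1) on $D$ for integer $s$.

Fourier series then give (7) for $\psi\in D$ and $f\in C_c^\infty(c,c+2\pi)$. Applying (7) to both $f$ and $e^{isx}f$ shows that $f(T)\psi$ satisfies (1) for every real $s$. These vectors span a dense subspace, so the Theorem applies to $T$. ∎

**8. The extended Hilbert space**

Let the original Hamiltonian $H$ now be bounded from below. An extension adds a further self-adjoint operator $H'$. By the Theorem and Corollary 1, both operators exist for $H\oplus H'$ exactly when $\sigma(H)\cup\sigma(H')$ has bounded gaps. For example, one doubly infinite ladder of levels, with arbitrarily large spacing, always suffices as $H'$.

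Doubling with the same direction of evolution in both copies gives $H\oplus H$, which has density zero. We therefore take doubling to mean that the evolution runs in opposite directions in the two copies, so that the generator is $\widetilde H=H\oplus(-H)$. Define
$$d_+(H)=\liminf_{r\to\infty}\frac1r\inf_{s\ge0}N_H([s,s+r]).$$

**Corollary 2.** *We have $d(\widetilde H)=d_+(H)$. One doubling provides both a locally covariant self-adjoint time operator and a unitary exponential phase operator if and only if the gaps of $\sigma(H)$ in $[0,\infty)$ have bounded length. If one doubling fails, so does every direct sum of copies of $H$ and $-H$.*

*Proof.* If $d'<d_+(H)$, there is a constant $b$ with $N_H([s,s+r])\ge d'r-b$ for all $s,r\ge0$. Splitting an interval $I$ at zero gives $N_{\widetilde H}(I)\ge d'|I|-2b$. Thus $d(\widetilde H)\ge d_+(H)$.

For the reverse inequality put $s_0=1+|\inf\sigma(H)|$. For $s\ge0$ and $r>s_0$ we have
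$$N_H([s,s+r])\ge N_{\widetilde H}([s+s_0,s+r]),$$
so $d_+(H)\ge d(\widetilde H)$.

The remaining statements follow from the Theorem and Corollary 1, because further copies do not enlarge the spectrum of $\widetilde H$. ∎

Three examples show how the criterion works.

- **Irregular oscillator levels.** For simple levels $E_k=\omega(k+\frac12)$ we have $d_+=1/\omega$. The doubled oscillator of [6,7] thus attains the bound $2\pi/\omega$ in (3). The same length remains attainable after arbitrary bounded displacements of the levels, even though all periodicity may then be lost.
- **Infinite density.** For the hydrogen atom and for the three-dimensional isotropic oscillator, $d_+=\infty$. After one doubling, the time operator can be unitarily equivalent to multiplication by $x$ on $L^2(\mathbb R)$, although the generator has eigenvalues.
- **Growing gaps.** For a particle in a one-dimensional box, $E_k\propto k^2$, and no number of doublings helps. The doubling remedy is therefore not universal.

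The running time $t_\psi$ must in general depend on the state. If one positive value worked on a dense set, (2) would extend to all vectors and, by iteration, to all times. The Stone–von Neumann theorem would then force Lebesgue spectrum on the whole line.

The gaps also limit the individual towers. Apply (6) to the lowest Dirichlet function of a tower of length $\ell$, multiplied by $e^{isx}$. This gives $\operatorname{dist}(s,\sigma(H))\le\pi/\ell$ for every $s$. Hence a gap of length $g$ forces $\ell\le2\pi/g$.

**9. Conclusion**

When Pauli's energy shift is required only on a dense set of states, its exact consequence for the Hamiltonian is that the spectrum has bounded gaps. Neither continuity nor periodicity of the spectrum is needed. The same condition settles the problem of Susskind and Glogower, and inequality (3) determines how large the spectrum of a time operator can be. The extensions used in [3] belong to two special families within this classification, and Corollary 2 states exactly when doubling works.

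The operators have been obtained by a limiting construction rather than a closed formula. The results concern the operator problem of [3] only and give no support to its claims about hidden variables or polarizer experiments.

**References**

[1] W. Pauli, Die allgemeinen Prinzipien der Wellenmechanik, Handbuch der Physik 24/1, Springer (1933).

[2] L. Susskind, J. Glogower, Physics 1 (1964) 49.

[3] M. V. Lokajíček, Physical theory of the twentieth century and contemporary philosophy, arXiv:quant-ph/0611069.

[4] P. Kundrát, M. V. Lokajíček, Three-dimensional harmonic oscillator and time evolution in quantum mechanics, arXiv:quant-ph/0211026.

[5] P. D. Lax, R. S. Phillips, Scattering Theory, Academic Press (1967).

[6] V. Fain (1967), as described in M. V. Lokajíček, Quantum mechanics and irreversible time flow, arXiv:quant-ph/0211024.

[7] R. G. Newton, Ann. Phys. 124 (1980) 327.

[8] J. C. Garrison, J. Wong, J. Math. Phys. 11 (1970) 2242.

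[9] E. A. Galapon, Proc. R. Soc. Lond. A 458 (2002) 2671.

[10] A. Arai, F. Hiroshima, Ultra-weak time operators of Schrödinger operators, arXiv:1607.04702.

[11] P. E. T. Jørgensen, P. S. Muhly, J. Analyse Math. 37 (1980) 46.

[12] K. Schmüdgen, On the Heisenberg commutation relation I, J. Funct. Anal. 50 (1983) 8; II, Publ. RIMS 19 (1983) 601.

[13] G. Dorfmeister, J. Dorfmeister, J. Funct. Anal. 57 (1984) 301.

[14] P. Jorgensen, S. Pedersen, F. Tian, Spectral theory of multiple intervals, arXiv:1202.4120.

[15] P. Exner, Momentum operators on graphs, arXiv:1205.5941.

[16] D. E. Dutkay, P. E. T. Jorgensen, The momentum operator on a union of intervals and the Fuglede conjecture, arXiv:2301.11377.

[17] H. J. Landau, Acta Math. 117 (1967) 37.

[18] W. Ambrose, Representation of ergodic flows, Ann. Math. 42 (1941) 723.
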